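\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{OQ}[theorem]{Open Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tz}{\tilde\zeta}
\DeclareMathOperator{\sech}{sech}

\title{The Communication Complexity of Exactly Simulating\\ Multipartite Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many classical bits $m$ parties must exchange to reproduce, with no error, the outcomes of local measurements on an entangled state. For the Greenberger--Horne--Zeilinger (GHZ) state, Broadbent, Chouha, and Tapp~\cite{BCT09} proved a lower bound of $m\log m-2m$ bits and asked whether any finite number suffices. The best known protocols have unbounded length and use $O(m^2)$ bits in expectation~\cite{BDG16,BDG19}.

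We settle this question: with shared randomness, $O(m\log m)$ bits suffice \emph{in the worst case}, for arbitrary measurements. We also simulate \emph{every} $m$-party state of local dimension $d$ with $O(md\log(md))$ bits in expectation. The second protocol builds on the idea, used by Rubinstein and Zhao~\cite{RZ21} for auctions, of reading a real number only at a random depth.

The $m\log m$ lower bound extends to expected communication, so the first protocol is optimal up to a constant factor, and so is the second for every fixed $d$.
\end{abstract}

\section{Introduction}

Bell's theorem~\cite{Bel64} says that classical parties who cannot talk are unable to imitate measurements on an entangled state. A natural way to quantify this phenomenon is to let them talk and count the bits~\cite{BCT99}. Measurements are described by real numbers and the imitation must be exact, so it is not clear that any finite number of bits is enough.

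For two parties, we now know when it is. Projective measurements on a Bell pair can be simulated with one bit~\cite{TB03}, and arbitrary measurements on two qubits with two bits~\cite{RTQ23}. Very recently, de Gois, Santos, and Vieira~\cite{GSV26} showed that a bounded number of bits also suffices in local dimension three, and that \emph{no} bounded number suffices in dimension four or more.

In this paper we consider many parties. The canonical example here is the GHZ state $(\ket{0^m}+\ket{1^m})/\sqrt2$, in which each of $m$ parties holds one qubit. Broadbent, Chouha, and Tapp~\cite{BCT09} showed that simulating it takes at least $m\log m-2m$ bits, and left open whether finite communication is enough. Branciard and Gisin~\cite{BG11} found a bounded protocol for three parties whose measurements lie on the equator of the Bloch sphere. To our knowledge, the question has remained open for general measurements even when $m=3$, and for equatorial measurements when $m\ge4$. If only the \emph{expected} length has to be finite, the best known bound is $O(m^2)$, due to Brassard, Devroye, and Gravel, first for the GHZ state~\cite{BDG16} and then for all states with bounded local dimension and boundedly many outcomes~\cite{BDG19}.

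We resolve the worst-case question and close the gap for expected communication.

\subsection*{Discussion of modeling choices}

The state is public, and each party's measurement is private. A measurement may be any positive operator-valued measure (POVM) with finitely many outcomes, and none of our bounds depends on the number of outcomes. We reproduce the full joint distribution, marginals included. As usual in communication complexity, local computation is free.

Our worst-case protocol uses unlimited shared randomness. This is unavoidable already for $m=2$~\cite{MBCC01}. Our protocol for arbitrary states uses only private coins.

We count bits written on a common blackboard, which only strengthens the lower bound. In our protocols every message goes to or from one party, the \emph{leader}, and the same upper bounds hold over point-to-point links. Formal definitions are in Section~\ref{sec:model}.

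\subsection*{Our simulation protocols}

\paragraph{Main result}
Our main result is a bounded protocol for the GHZ state, which also covers its unbalanced versions.

\begin{thm*}[See Theorem~\ref{thm:ghz}]
Arbitrary local measurements on $\alpha\ket{0^m}+\beta\ket{1^m}$ can be simulated exactly with $O(m\log m)$ bits in the worst case. Each party sends one message of $O(\log m)$ bits to the leader, who replies with $11$ bits.
\end{thm*}

\paragraph{Trading the worst-case guarantee for arbitrary states}
By~\cite{GSV26}, a worst-case bound cannot hold for all states. In expectation, however, the same rate is always achievable.

\begin{thm*}[See Theorem~\ref{thm:general}]
Arbitrary local measurements on any state of $m$ systems of dimension $d$ can be simulated exactly with $O(md\log(md))$ bits in expectation, without shared randomness.
\end{thm*}

\subsection*{Communication lower bound}

The bound of~\cite{BCT09} concerns the longest run of a protocol. For completeness, we give a short proof that it also applies to the average run.

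\begin{thm*}[See Theorem~\ref{thm:lower}]
Every exact simulation of the $m$-party GHZ state uses $m\log m-O(m)$ bits in expectation.
\end{thm*}

Hence the GHZ state costs $\Theta(m\log m)$ bits under either measure. For every fixed $d$, the hardest $m$-party state costs $\Theta(m\log m)$ bits in expectation. We do not optimize constants, and we do not claim that our dependence on $d$ is optimal. Our bounded protocol uses the fact that each amplitude is a sum of two products, which leaves the following question.

\begin{OQ}
Which multi-qubit states can be simulated with bounded communication?
\end{OQ}

\subsection*{Technical highlights: reading digits at a random depth}

Our starting point for Theorem~\ref{thm:general} is the auction protocol of~\cite{RZ21}. A buyer knows a real number $p$, and the seller must allocate an item with probability exactly $p$. The seller draws a uniform threshold and listens to the binary digits of $p$ until they part from those of the threshold. The depth that is reached is geometric, whatever $p$ is. So the outcome is exact although only two digits are read on average.

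For arbitrary states we use this idea at two levels. The parties choose their outcomes one at a time. The leader describes the conditional state of the next party to a geometrically distributed depth, and learns that state by streaming digits from the earlier parties. The protocols of~\cite{BDG16,BDG19} approximate exponentially small joint probabilities, which takes order $m$ digits per party. We show that the conditional state is well conditioned on average, so that $O(\log(md))$ digits per coordinate are enough.

A streaming protocol is unbounded because it sends all the digits that precede the random depth. Our key observation is that for the GHZ state \emph{these digits can be skipped}. The hard part of an exact simulation is the behavior near outcomes of probability zero. It reduces to the following task: the parties hold reals $t_i$ with a bounded sum $t$, and the leader must flip a coin whose bias is exactly proportional to $t^2$. The parties draw a shared scale $\omega$, and each sends $O(\log m)$ dithered bits of $\omega t_i \bmod 1$. This is a window of the digits of $t_i$ at depth $\log\omega$. The leader says heads if the sum looks far from an integer. This happens with some probability $h(\omega t)$, where $h$ vanishes near $0$. If $\omega$ has density proportional to $\omega^{-3}$, so that the depth again has a geometric tail, a change of variables gives
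\[
\int_0^\infty h(\omega t)\,\omega^{-3}\,d\omega \;=\; t^2\int_0^\infty h(x)\,x^{-3}\,dx .
\]
We never need to understand $h$.

\subsection*{Technical highlights: from occasional success to certain success}

The coin above yields a bounded sampler that produces the quantum distribution $p$ with constant probability and otherwise aborts. Repeating it makes failure unlikely, but never impossible. We therefore build a second bounded sampler that never aborts. Its distribution $q$ is wrong, but it stays away from the zeros of $p$. This makes $q/p$ smooth, and smooth functions are easy to turn into exact coins. We use such a coin to remove exactly $\varepsilon q$ from the first sampler, and then arrange to fall back on the second with probability exactly $\varepsilon$.

\subsection*{Related work}

For two parties, Brassard, Cleve, and Tapp~\cite{BCT99} proved an $\Omega(d)$ lower bound. Massar, Bacon, Cerf, and Cleve~\cite{MBCC01} gave an interactive protocol with $O(d\log d)$ expected bits, which already refines its precision on demand. Castellano, Sekatski, and Brunner~\cite{CSB26} recently showed that one message of finite expected length suffices in every dimension. We therefore claim no novelty for the case $m=2$ of Theorem~\ref{thm:general}, or for Lemma~\ref{lem:stream}, whose proof is in the style of the Bernoulli factory of Keane and O'Brien~\cite{KO94}. Replacing basis measurements by the true ones one site at a time is the sampling method of Bravyi, Gosset, and Liu~\cite{BGL22}.

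For equatorial measurements on the GHZ state, finite expected communication was achieved for three and four parties in~\cite{BBG10} and for all $m$ in~\cite{BK12}, and was reduced to $O(m\log m)$ in~\cite{BDG16}. Theorem~\ref{thm:ghz} strengthens the last result in two ways: the bound holds on every run, and for every measurement.

Several ingredients of our bounded protocol have precedents. Branciard and Gisin~\cite{BG11} also multiply the parties' angles by a shared random number. They mix over integer harmonics of a particular three-party protocol, whereas our continuous mixture works for any test $h$ that vanishes near zero. Hashing the summands is a standard way to test whether a distributed sum is zero, with bounded error (see e.g.~\cite{Vio15}). Regev and Toner~\cite{RT09} use power series to correct correlations exactly. Cutting off a repeated sampler and supplying a separate fallback is also the plan of the qutrit protocol in~\cite{GSV26}. Finally, the use of sumsets for multiparty lower bounds of this kind goes back to Buhrman, van Dam, H{\o}yer, and Tapp~\cite{BDHT99}.

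\section{Model and definitions}\label{sec:model}

Throughout, $m,d\ge2$, logarithms are base two, and party $m$ is the leader.

\begin{definition}[Exact simulation]
A \emph{protocol} is a (possibly infinite) binary tree in which each internal node belongs to one party. That party chooses a child using its input, its private randomness, and the shared randomness, which is independent of the inputs. At a leaf, each party produces an output from the same information.

The protocol \emph{simulates} a state $\varrho$ on $(\C^d)^{\otimes m}$ if, whenever each party $i$ is given a POVM $\{M_i(o)\}_o$, it halts with probability one and outputs $o=(o_1,\dots,o_m)$ with probability
\[
p(o)=\operatorname{Tr}\big[\varrho\,(M_1(o_1)\otimes\dots\otimes M_m(o_m))\big].
\]
Its \emph{worst-case communication} is the depth of the tree. Its \emph{expected communication} is the supremum, over all inputs, of the expected depth of the leaf reached.
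\end{definition}

We assume that every POVM element has rank one. This loses no generality: a party can split each element into nonzero rank-one terms, simulate the finer measurement, and report the original label.

\subsection{Short coins}

A subroutine is \emph{short} if each party $i<m$ sends one message of $O(\log m)$ bits to the leader and receives nothing. The leader's data always includes the messages it has received so far.

\begin{definition}[Short coin]
Let $f\in[0,1]$ depend on the data of all parties. A \emph{short coin of bias $f$} is a short subroutine, using fresh randomness, after which the leader declares heads with probability exactly $f$.
\end{definition}

By taking the AND of independent runs, a product of constantly many such biases is again the bias of a short coin. So is $\prod_i f_i$, if each party $i$ knows $f_i\in[0,1]$.

\begin{definition}[Product average]
A complex number $u$, depending on the data of all parties, is a \emph{product average} if
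$u=\E_\lambda\big[\prod_{i=1}^m w_i\big]$,
where $\lambda$ is a shared random variable, $|w_i|\le1$, and party $i$ can compute $w_i$ from $\lambda$ and its own data.
\end{definition}

\section{A bounded protocol for the GHZ state}

\begin{theorem}\label{thm:ghz}
Every state $\alpha\ket{0^m}+\beta\ket{1^m}$ has an exact simulation in which each party sends one message of $O(\log m)$ bits to the leader, and the leader replies with $11$ bits. In particular, the worst-case communication is $O(m\log m)$. The hidden constants are absolute.
\end{theorem}

Product states need no communication, so after a local change of basis we may assume $\alpha\ge\beta>0$. Thus $\alpha^2\ge1/2$. If $M_i(o)=\ket v\bra v$, write $a_i(o)=\langle v|0\rangle$ and $b_i(o)=\langle v|1\rangle$. Since the elements of a POVM sum to the identity,
\begin{equation}\label{eq:povm}
\sum_o|a_i(o)|^2=\sum_o|b_i(o)|^2=1,\qquad \sum_o\overline{a_i(o)}\,b_i(o)=0 .
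\end{equation}
Abbreviating $a_i=a_i(o_i)$ and $b_i=b_i(o_i)$, the target distribution is
\[
p(o)=|A+B|^2,\qquad\text{where } A=\alpha\prod_{i=1}^m a_i \text{ and } B=\beta\prod_{i=1}^m b_i .
\]
We construct the necessary coins in Section~\ref{sec:coins} and the two samplers in Sections~\ref{sec:herald} and~\ref{sec:fallback}. We combine them in Section~\ref{sec:combine}.

\subsection{Three exact coins}\label{sec:coins}

\begin{lemma}[Square coin]\label{lem:square}
Suppose that party $i$ knows a real $t_i$, and that $t=\sum_i t_i$ lies in $[-4,4]$. Then there is a short coin of bias $t^2/256$.
\end{lemma}

\begin{proof}
The shared randomness consists of a scale $\omega$, with density $\omega^{-3}/512$ on $[1/32,\infty)$, and independent uniform shifts $s_1,\dots,s_{m-1}\in[0,1)$. Party $i<m$ rounds $\omega t_i+s_i$ to the nearest multiple of $1/(4m)$, and sends the result modulo $1$. This takes $\lceil\log 4m\rceil$ bits.

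The leader adds the messages, subtracts the shifts, and adds $\omega t_m$. It obtains $\omega t+e \pmod 1$, where $e$ is the sum of the rounding errors. Because of the shifts, for every fixed $\omega$ and $t_1,\dots,t_m$ these errors are independent and uniform on $[-\frac1{8m},\frac1{8m}]$. So $e$ is symmetric, $|e|\le1/8$, and the law of $e$ depends only on $m$.

The test \emph{passes} if the leader's number is at distance more than $1/4$ from $\Z$. Given $\omega$, this has probability $h(\omega t)$, where
\[
h(x)=\Pr\big[\operatorname{dist}(x+e,\Z)>1/4\big].
\]
The function $h$ is even, equals $0$ on $[-1/8,1/8]$, and equals $1$ on $(3/8,5/8)$. Hence $I=\int_0^\infty h(x)x^{-3}dx$ is finite, and $I\ge\int_{3/8}^{5/8}x^{-3}dx\ge2$.

If $\omega<1/32$ then $|\omega t|<1/8$ and $h(\omega t)=0$. The test therefore passes with probability
\[
\frac1{512}\int_{1/32}^\infty h(\omega t)\,\omega^{-3}d\omega=\frac1{512}\int_{0}^\infty h(\omega |t|)\,\omega^{-3}d\omega=\frac{I\,t^2}{512}.
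\]
When it passes, the leader declares heads with probability $2/I$.
\end{proof}

The next coin handles smooth functions that are bounded away from zero.

\begin{lemma}[Smooth coin]\label{lem:smooth}
Let $u$ be a product average. Suppose that the leader knows complex numbers $(c_{kl})_{k,l\ge0}$ with $c_{00}=1$ and $|c_{kl}|\le16^{-(k+l)}$, and that $F=\sum_{k,l}c_{kl}u^k\bar u^l$ is real. Then there is a short coin of bias $F/2$.
\end{lemma}

\begin{proof}
We first show that $2(F-1)$ is a product average. The shared randomness picks $(k,l)$ with probability $2^{-k-l-2}$, together with $k+l$ independent copies of the variable $\lambda$ that represents $u$. Each party multiplies its factors for the first $k$ copies and the conjugates of its factors for the other $l$. Given $(k,l)$, the product over all parties has mean $u^k\bar u^l$. The leader multiplies its own factor by $2^{k+l+3}c_{kl}$ if $k+l\ge1$, and by $0$ otherwise. This multiplier has modulus at most $8\cdot8^{-(k+l)}\le1$. The resulting factors $w_1,\dots,w_m$ lie in the unit disc and satisfy $\E\prod_i w_i=2(F-1)$.

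Let $r=1/\cos(\pi/4m)$. The regular $4m$-gon with vertices $re^{2\pi \mathrm{i} j/4m}$ contains the unit disc. So each party $i<m$ can privately pick a random vertex $\hat w_i$ with mean $w_i$, and send its index. The leader computes $X=\operatorname{Re}\big(w_m\prod_{i<m}\hat w_i\big)$, which has mean $2(F-1)$. Since $r^{-m}\ge1-\pi^2/(32m)\ge1/2$, we have $|X|\le2$. The leader declares heads with probability $1/2+X/4$, whose mean is $F/2$.
\end{proof}

\begin{lemma}[Cosine coin]\label{lem:cos}
Suppose that party $i$ knows a real $\theta_i$, and let $\theta=\sum_i\theta_i$. Then there is a short coin of bias $(1-\cos\theta)/256$.
\end{lemma}

\begin{proof}
Party $i<m$ writes $\theta_i=\tilde\theta_i+\delta_i$, where $\tilde\theta_i$ is the nearest multiple of $2\pi/(128m)$, and sends $\tilde\theta_i$ modulo $2\pi$. Note that $|\delta_i|\le1/(40m)$. The leader computes the number $\tilde t\in[-\pi,\pi)$ that is congruent to $\theta_m+\sum_{i<m}\tilde\theta_i$ modulo $2\pi$.

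Let $t=\tilde t+\sum_{i<m}\delta_i$. Then $\cos t=\cos\theta$ and $|t|\le4$, and each summand of $t$ is known to one party. Lemma~\ref{lem:square} gives a short coin of bias $t^2/256$. It remains to construct one of bias
\[
G(t):=\frac{1-\cos t}{t^2}=\int_0^1(1-s)\cos(st)\,ds .
\]
The integral shows that $G$ is entire, and that $G$ and all its derivatives are bounded by $1/2$ on the real line. Also $G(\tilde t)\ge2/\pi^2\ge1/5$.

The number $u=40\sum_{i<m}\delta_i$ is a product average: set $\delta_m=0$, pick $j\in[m]$ uniformly, and let $w_j=40m\delta_j$ and $w_i=1$ for $i\ne j$. Expanding $G$ around $\tilde t$ gives
\[
\frac{G(t)}{G(\tilde t)}=1+\sum_{k\ge1}c_ku^k,\qquad |c_k|\le\tfrac52\cdot40^{-k}\le16^{-k},
\]
and the leader knows the $c_k$. Lemma~\ref{lem:smooth} gives a short coin of bias $G(t)/(2G(\tilde t))$. The leader combines it with a private coin of bias $2G(\tilde t)\le1$.
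\end{proof}

\subsection{A sampler that may abort}\label{sec:herald}

\begin{lemma}\label{lem:herald}
There is a short subroutine in which each party $i$ privately picks a candidate $o_i$ and the leader accepts or rejects, such that for every $o$,
\[
\Pr[\text{the candidates are $o$ and the leader accepts}]=p(o)/512 .
\]
\end{lemma}

\begin{proof}
When $AB\neq0$, let $\Theta=\sum_i(\arg b_i-\arg a_i)$. We use the decomposition
\[
|A+B|^2=(|A|-|B|)^2+2|A||B|(1+\cos\Theta),
\]
where the second term is $0$ if $AB=0$. A shared fair coin selects one of two branches. We show that each branch accepts $o$ with probability equal to one of the two terms divided by $256$.

\paragraph{The magnitude branch}
The parties share a bit that equals $0$ with probability $\alpha^2$. If it is $0$, each party draws $o_i$ with probability $|a_i(o_i)|^2$, and otherwise with probability $|b_i(o_i)|^2$. So $o$ is drawn with probability $|A|^2+|B|^2$.

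Each party reports whether $a_ib_i=0$. If this holds for some party, then $(|A|-|B|)^2=|A|^2+|B|^2$, and the leader accepts with probability $1/256$.

Otherwise, let $R=\ln|B/A|=\ln(\beta/\alpha)+\sum_i\ln|b_i/a_i|$. The parties share a real $\xi$ with density $\frac12\sech(\pi\xi/2)$. This is the hyperbolic secant distribution, whose characteristic function is $\E\cos(\xi R)=\sech R$. Since $\xi R$ is a sum of locally known numbers, Lemma~\ref{lem:cos} lets the leader accept with probability $(1-\cos\xi R)/256$. Averaged over $\xi$, this is $(1-\sech R)/256$. Finally, $\sech R=2|A||B|/(|A|^2+|B|^2)$, so
\[
(|A|^2+|B|^2)(1-\sech R)=(|A|-|B|)^2 .
\]

\paragraph{The phase branch}
Each party draws $o_i$ with probability $|a_i(o_i)b_i(o_i)|$. By~\eqref{eq:povm} and Cauchy--Schwarz, these probabilities sum to at most $1$. With the remaining probability the party reports failure, and the leader rejects. The leader then flips a private coin of bias $2\alpha\beta\le1$, and the coin of Lemma~\ref{lem:cos} for the angle $\Theta+\pi$. It accepts if both are heads. So $o$ is drawn and accepted with probability $2|A||B|(1+\cos\Theta)/256$.

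\paragraph{Communication complexity}
Each party sends a flag and its message for one cosine coin. A party that raises its flag sends an arbitrary message for the coin, so it never needs to know about the other flags.
\end{proof}

\subsection{A sampler that never aborts}\label{sec:fallback}

Let $\varepsilon=\frac18\big(1-\frac1{2m}\big)^{m-1}$, and note that $1/16\le\varepsilon\le1/8$.

\begin{lemma}\label{lem:fallback}
For every choice of measurements there is a probability distribution $q$ on outcome tuples, with $\varepsilon q\le p$, such that:
\begin{enumerate}
\item a short subroutine gives each party $i$ an outcome $o_i$, with $o$ distributed as $q$;
\item if each party $i$ holds an outcome $o_i$ and $p(o)>0$, there is a short coin of bias $\varepsilon q(o)/p(o)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i<m$, call an outcome \emph{good} if $|b_i|^2\le2m|a_i|^2$. Let $g_i$ be the sum of $|a_i|^2$ over the good outcomes of party $i$. By~\eqref{eq:povm}, $g_i\ge1-\frac1{2m}$. A good outcome has $a_i\ne0$, and its ratio $\zeta_i=b_i/a_i$ satisfies $|\zeta_i|\le\sqrt{2m}\le m$. If $o_1,\dots,o_{m-1}$ are all good, then
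\begin{equation}\label{eq:pgood}
p(o)=\alpha^2\,|a_m+\zeta b_m|^2\prod_{i<m}|a_i|^2,\qquad\text{where }\zeta=\frac\beta\alpha\prod_{i<m}\zeta_i .
\end{equation}

\paragraph{Floating-point approximations}
Let $\tau=(2m)^{-m}/25$. For a good outcome, party $i$ defines an approximation $\tz_i$ and two bounds $U_i,E_i$ as follows.
\begin{itemize}
\item If $|\zeta_i|<\tau$, which we call \emph{underflow}, then $\tz_i=0$ and $U_i=E_i=\tau$.
\item Otherwise, $\tz_i$ is obtained by rounding $\ln|\zeta_i|$ and $\arg\zeta_i$ to the nearest multiples of $1/(400m)$. We set $U_i=(1+1/m)|\tz_i|$ and $E_i=|\tz_i|/(100m)$.
\end{itemize}
In both cases
\[
|\zeta_i|,|\tz_i|\le U_i,\qquad|\zeta_i-\tz_i|\le E_i,\qquad E_i\le U_i\le2m .
\]
Without underflow, $\ln|\zeta_i|$ ranges over an interval of length $O(m\log m)$. Hence $\tz_i$ can be sent with $O(\log m)$ bits, and it determines $U_i$ and $E_i$. From these messages the leader computes $\tz=\frac\beta\alpha\prod_{i<m}\tz_i$ and $D=1+|\tz|^2$.

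\paragraph{The distribution $q$}
Give each outcome of the leader the weight $|\tilde a|^2$, where $\tilde a=a_m+\tz b_m$. By~\eqref{eq:povm}, the weights sum to $D$. Call the outcome \emph{safe} if $|\tilde a|^2\ge D|b_m|^2/2$. A safe outcome has $\tilde a\ne0$, because $(a_m,b_m)\ne(0,0)$. The unsafe outcomes have total weight at most $D/2$, so the safe ones have total weight $Y\ge D/2\ge1/2$.

To sample from $q$, each party $i<m$ draws a good outcome with probability $|a_i|^2/g_i$ and sends $\tz_i$. The leader then draws a safe outcome with probability $|\tilde a|^2/Y$. This proves the first item. Thus
\begin{equation}\label{eq:q}
q(o)=\frac{|\tilde a|^2}{Y}\prod_{i<m}\frac{|a_i|^2}{g_i}
\end{equation}
if $o_1,\dots,o_{m-1}$ are good and $o_m$ is safe, and $q(o)=0$ otherwise.

\paragraph{The approximation error is a product average}
Suppose that $o_1,\dots,o_{m-1}$ are good. We claim that $u=25(\zeta-\tz)/\sqrt D$ is a product average. Let $\gamma_j=\frac\beta\alpha E_j\prod_{i<m,\,i\ne j}U_i$. Telescoping gives
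\[
\zeta-\tz=\sum_{j<m}\gamma_j\Big(\prod_{i<j}\frac{\zeta_i}{U_i}\Big)\frac{\zeta_j-\tz_j}{E_j}\Big(\prod_{j<i<m}\frac{\tz_i}{U_i}\Big).
\]
Each fraction has modulus at most $1$ and is known to the corresponding party, and the leader knows $\gamma_j$. If there is no underflow, then $\gamma_j\le e|\tz|/(100m)$. If there is an underflow, then $\gamma_j\le\prod_{i<m}U_i\le\tau(2m)^{m-2}=1/(100m^2)$. In both cases $\gamma_j\le\sqrt D/(25m)$.

So we may pick $j\in[m]$ uniformly, let each party $i<m$ use its fraction in the $j$-th term, and let the leader use $25m\gamma_j/\sqrt D$. (For $j=m$ all parties use $0$.) This proves the claim.

\paragraph{The coin}
Each party $i<m$ reports whether its outcome is good, and if so sends $\tz_i$. If some outcome is not good, or $o_m$ is not safe, then $q(o)=0$ and the leader declares tails. Otherwise,
\[
a_m+\zeta b_m=\tilde a\,(1+\kappa u),\qquad\text{where }\kappa=\frac{b_m\sqrt D}{25\,\tilde a}\ \text{ and }\ |\kappa|\le\frac{\sqrt2}{25}\le\frac1{16}.
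\]
In particular $p(o)>0$, since $|u|\le1$. The leader knows $\kappa$, and
\[
F:=\frac{|\tilde a|^2}{|a_m+\zeta b_m|^2}=\frac1{|1+\kappa u|^2}=\sum_{k,l\ge0}(-\kappa)^k(-\bar\kappa)^l\,u^k\bar u^l .
\]
Lemma~\ref{lem:smooth} gives a short coin of bias $F/2$. By~\eqref{eq:pgood} and~\eqref{eq:q},
\[
\frac{\varepsilon q(o)}{p(o)}=\frac F2\cdot\frac1{4\alpha^2Y}\cdot\prod_{i<m}\frac{1-\frac1{2m}}{g_i}.
\]
The middle factor is at most $1$ and is known to the leader. The $i$-th factor in the product is at most $1$ and is known to party $i$. So the right-hand side is the bias of a short coin, and in particular $\varepsilon q\le p$. Each party can prepare all its messages without knowing whether the leader will use them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ghz}}\label{sec:combine}

\begin{proof}
A \emph{trial} runs the subroutine of Lemma~\ref{lem:herald}, followed by the coin of Lemma~\ref{lem:fallback} on the resulting candidates. The trial \emph{succeeds} if the leader accepts and the coin is tails. It succeeds with candidates $o$ with probability $(p(o)-\varepsilon q(o))/512$. Since $p$ and $q$ are probability distributions, the total success probability is $(1-\varepsilon)/512$ for all inputs.

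The parties run $N=2000$ independent trials. Independently, they also draw one sample from $q$, the \emph{fallback}. All the trials fail with probability
\[
f=\Big(1-\frac{1-\varepsilon}{512}\Big)^N\le e^{-7N/4096}<\frac1{16}\le\varepsilon .
\]
If some trial succeeds, then with probability $(1-\varepsilon)/(1-f)\le1$ the leader selects the first successful trial. In all other cases it selects the fallback. It announces its selection, and each party outputs its own outcome from the selected run.

\paragraph{Exactness}
A trial is selected with probability exactly $1-\varepsilon$, and in that case the output has distribution $(p-\varepsilon q)/(1-\varepsilon)$. Otherwise the output has distribution $q$. Overall, its distribution is $p$.

\paragraph{Communication complexity}
The protocol runs a constant number of short subroutines, none of which needs feedback. So each party can send a single message, padded to a fixed length $O(\log m)$. The leader names one of $2001$ options, which takes $11$ bits.
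\end{proof}

\section{An extension to arbitrary states}

\begin{theorem}\label{thm:general}
Every state on $(\C^d)^{\otimes m}$ has an exact simulation without shared randomness whose expected communication is $O(md\log(md))$.
\end{theorem}

In this section we write each POVM element as $w_o\ket{\phi_o}\bra{\phi_o}$, with $\phi_o$ a unit vector. Taking traces gives $\sum_ow_o=d$.

\subsection{Measuring a state that is known to a random depth}

Let $\delta_\ell=2^{-\ell}/(4\sqrt d)$.

\begin{lemma}\label{lem:stream}
Fix a unit vector $\psi\in\C^d$ and vectors $\psi_1,\psi_2,\dots$ with $\|\psi_\ell-\psi\|\le\delta_\ell$. Draw $K\ge1$ with $\Pr[K=\ell]=2^{-\ell}$. A party who knows only its POVM, $K$, and $\psi_1,\dots,\psi_K$ can choose an outcome whose overall distribution is exactly $P(o)=w_o|\langle\phi_o|\psi\rangle|^2$.
\end{lemma}

\begin{proof}
Write $x_+=\max(x,0)$, and let $L_\ell(o)=w_o\big(|\langle\phi_o|\psi_\ell\rangle|-\delta_\ell\big)_+^2$. Then
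\[
P(o)\ \ge\ L_\ell(o)\ \ge\ w_o\big(|\langle\phi_o|\psi\rangle|-2\delta_\ell\big)_+^2\ \ge\ P(o)-4\delta_\ell w_o|\langle\phi_o|\psi\rangle| .
\]
By Cauchy--Schwarz, $\sum_ow_o|\langle\phi_o|\psi\rangle|\le\sqrt d$. So $L_\ell$ has total mass at least $1-2^{-\ell}$.

Let $Q_0=0$. For $\ell\ge1$, let $\nu_\ell$ be the probability distribution proportional to $(L_\ell-Q_{\ell-1})_+$, and let $Q_\ell=Q_{\ell-1}+2^{-\ell}\nu_\ell$. Inductively, $Q_{\ell-1}$ has mass $1-2^{-\ell+1}$, so $(L_\ell-Q_{\ell-1})_+$ has mass at least $2^{-\ell}$. Hence $\nu_\ell$ is well defined, and $Q_\ell\le\max(Q_{\ell-1},L_\ell)\le P$.

The party can compute $\nu_K$, and samples from it. The overall distribution $\sum_\ell2^{-\ell}\nu_\ell$ has mass $1$ and is at most $P$, so it equals $P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
The leader first draws a pure state $\Psi$ from an ensemble for the given state. No other party needs to know $\Psi$, so we treat it as fixed.

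\paragraph{One party at a time}
Let $\mu_k$ be the distribution of $(o_1,\dots,o_k,j_{k+1},\dots,j_m)$ when the first $k$ systems of $\Psi$ are measured with the parties' POVMs and the others in the standard basis. The leader samples $\mu_0$ alone, and our goal is $\mu_m$. Party $i$ will hold $o_i$ and the leader will hold the $j$'s. We write $w_i$ and $\phi_i$ for the weight and the vector of $o_i$.

Step $k$ turns a sample of $\mu_{k-1}$ into a sample of $\mu_k$. The leader discards $j_k$. This leaves a \emph{context} $(o_1,\dots,o_{k-1},j_{k+1},\dots,j_m)$, which determines the vector
\[
\chi=\big(\bra{\phi_1}\otimes\dots\otimes\bra{\phi_{k-1}}\otimes I\otimes\bra{j_{k+1}}\otimes\dots\otimes\bra{j_m}\big)\Psi\in\C^d .
\]
Under both $\mu_{k-1}$ and $\mu_k$, the context has probability $\|\chi\|^2\prod_{i<k}w_i$. Under $\mu_k$, given the context, $o_k$ is the outcome of measuring $\psi=\chi/\|\chi\|$. It therefore suffices to apply Lemma~\ref{lem:stream} to $\psi$, with approximations $\psi_\ell$ that depend only on the context.

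\paragraph{Streaming the vectors}
On request, the parties $i<k$ send the next binary digit of each of the $2d$ real coordinates of $\phi_i$. At \emph{precision $t$}, the leader knows each coordinate to within an interval of length $2^{-t}$. Each tuple $(\phi_1',\dots,\phi_{k-1}')$ that is consistent with these intervals defines a vector $\chi'$, by the same formula as $\chi$.

Let $t_\ell$ be the least precision at which all these $\chi'$ are nonzero and their normalizations form a set of diameter at most $\delta_\ell/2$. This set contains $\psi$. Let $\psi_\ell$ be a canonically chosen element of the set, rounded to a fixed grid with error at most $\delta_\ell/2$. Then $\|\psi_\ell-\psi\|\le\delta_\ell$, and $\psi_\ell$ depends only on the context.

The leader draws a fresh geometric $K_k$, requests digits until it can compute $\psi_1,\dots,\psi_{K_k}$, and sends $K_k$ and these vectors to party $k$. Party $k$ chooses $o_k$ by Lemma~\ref{lem:stream}. Digits are kept for later steps. Provided that every $t_\ell$ is finite, the simulation is exact. The following claim shows this, and also bounds the cost.

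\begin{claim}\label{claim:cond}
There is a function $Z_k\ge1$ of the context with $\E Z_k\le e$, such that for all $\ell$,
\[
t_\ell\le\ell+\log Z_k+O(\log(md)).
\]
\end{claim}

\begin{proof}
For $S\subseteq[k-1]$, define the tensor $\chi_S$ like $\chi$, but with $I$ in place of $\bra{\phi_i}$ for each $i\in S$. Let $\eta_0=1/(m\sqrt d)$ and
\[
Z_k=\sum_{S\subseteq[k-1]}\eta_0^{|S|}\,\frac{\|\chi_S\|}{\|\chi\|}\ \ge\ 1 .
\]
Averaging over the context,
\[
\E\,\frac{\|\chi_S\|^2}{\|\chi\|^2}\ \le\sum_{\text{contexts}}\|\chi_S\|^2\prod_{i<k}w_i\ =\ d^{|S|}.
\]
Indeed, $\chi_S$ does not depend on $o_i$ for $i\in S$, so each such index contributes $\sum_ow_o=d$. The sum over the remaining indices is $\|\Psi\|^2=1$. By Jensen's inequality, $\E Z_k\le\sum_S(\eta_0\sqrt d)^{|S|}=(1+1/m)^{k-1}\le e$.

At precision $t$, every consistent tuple satisfies $\|\phi_i'-\phi_i\|\le\eta:=\sqrt{2d}\,2^{-t}$. Expand $\chi'$ multilinearly in the differences $\phi_i'-\phi_i$. If $\eta\le\eta_0$, this gives
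\[
\|\chi'-\chi\|\le\sum_{S\ne\emptyset}\eta^{|S|}\|\chi_S\|\le\frac\eta{\eta_0}Z_k\|\chi\| .
\]
Suppose that $(\eta/\eta_0)Z_k\le\delta_\ell/8$, which implies $\eta\le\eta_0$. Then every $\chi'$ is nonzero, and its normalization is within $2\|\chi'-\chi\|/\|\chi\|\le\delta_\ell/4$ of $\psi$. Hence $t_\ell\le t$. The supposition holds as soon as $2^t\ge32\sqrt2\,md^{3/2}\,2^\ell Z_k$.
\end{proof}

\paragraph{Communication complexity}
Let $T$ be the highest precision requested in any step. By Claim~\ref{claim:cond},
\[
T\le\max_kK_k+\log\sum_kZ_k+O(\log(md)).
\]
Since $\Pr[\max_kK_k>\ell]\le m2^{-\ell}$, the first term has mean at most $\log m+O(1)$. By Jensen's inequality, the second has mean at most $\log(em)$. So $\E T=O(\log(md))$. No digit is sent twice, so all the digits and requests together take $O(md(T+1))$ bits.

In the other direction, $\psi_\ell$ takes $O(d(\ell+\log d))$ bits. The message to party $k$ therefore takes $O(dK_k(K_k+\log d))$ bits, which is $O(d\log d)$ in expectation. Summing over $k$ completes the proof.
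\end{proof}

\section{Communication lower bound for the GHZ state}

\begin{theorem}\label{thm:lower}
Every exact simulation of $(\ket{0^m}+\ket{1^m})/\sqrt2$ has expected communication at least $m\log m-O(m)$. This holds even with shared randomness, and even if all measurements are equatorial.
\end{theorem}

\begin{proof}
We use the Cauchy--Davenport theorem: if $r$ is prime and $X,X'\subseteq\Z_r$ are nonempty, then $|X+X'|\ge\min(r,|X|+|X'|-1)$.

\paragraph{Construction}
Let $r$ be an odd prime with $m\le r\le2m$. Party $i$ receives $x_i\in\Z_r$, and measures in the basis $(\ket0+(-1)^{o_i}e^{2\pi\mathrm{i}x_i/r}\ket1)/\sqrt2$, where $o_i\in\{0,1\}$. Then $\sum_io_i$ is even with probability $\cos^2(\pi\sum_ix_i/r)$. In particular, it is never odd when $\sum_ix_i=0$.

The hard distribution is uniform over the $r^{m-1}$ inputs with $\sum_ix_i=(r-1)/2$. On these inputs the parity is even with probability $\sin^2(\pi/2r)\le2/m$.

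\paragraph{Odd outputs come from small rectangles}
Fix all the randomness of the protocol. There are finitely many inputs, so almost surely the resulting deterministic protocol never outputs odd parity on an input with sum $0$.

Consider a leaf and an output string of odd parity. The inputs that lead to this pair form a product set $X_1\times\dots\times X_m$, and $0\notin X_1+\dots+X_m$. If the set is nonempty, repeated use of Cauchy--Davenport gives $\sum_i|X_i|\le r+m\le3m$. By the AM--GM inequality, the set has at most $3^m$ elements.

\paragraph{Counting the short transcripts}
Let $L=(m-2)\log m-m\log6$. We may assume that $m$ is large, so that $L>0$. There are at most $2^L$ leaves of depth at most $L$, and at most $2^m$ output strings. Under the hard distribution, the protocol therefore stops within $L$ bits with odd parity with probability at most $2^L6^m/r^{m-1}\le1/m$.

Averaging over the randomness, and adding the probability of even parity, the protocol uses more than $L$ bits with probability at least $1-3/m$. So some input has expected communication at least $(1-3/m)L=m\log m-O(m)$.
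\end{proof}

\begin{thebibliography}{MBCC01}

\bibitem[BBG10]{BBG10}
Jean-Daniel Bancal, Cyril Branciard, and Nicolas Gisin.
Simulation of equatorial von Neumann measurements on GHZ states using nonlocal resources.
\emph{Advances in Mathematical Physics}, 2010.

\bibitem[BCT99]{BCT99}
Gilles Brassard, Richard Cleve, and Alain Tapp.
Cost of exactly simulating quantum entanglement with classical communication.
\emph{Physical Review Letters}, 83:1874, 1999.

\bibitem[BCT09]{BCT09}
Anne Broadbent, Paul-Robert Chouha, and Alain Tapp.
The GHZ state in secret sharing and entanglement simulation.
In \emph{ICQNM}, 2009. arXiv:0810.0259.

\bibitem[BDG16]{BDG16}
Gilles Brassard, Luc Devroye, and Claude Gravel.
Exact classical simulation of the quantum-mechanical GHZ distribution.
\emph{IEEE Transactions on Information Theory}, 62(2), 2016. arXiv:1303.5942.

\bibitem[BDG19]{BDG19}
Gilles Brassard, Luc Devroye, and Claude Gravel.
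Remote sampling with applications to general entanglement simulation.
\emph{Entropy}, 21(1):92, 2019. arXiv:1807.06649.

\bibitem[BDHT99]{BDHT99}
Harry Buhrman, Wim van Dam, Peter H{\o}yer, and Alain Tapp.
Multiparty quantum communication complexity.
\emph{Physical Review A}, 60:2737, 1999.

\bibitem[Bel64]{Bel64}
John S. Bell.
On the Einstein Podolsky Rosen paradox.
\emph{Physics}, 1:195--200, 1964.

\bibitem[BG11]{BG11}
Cyril Branciard and Nicolas Gisin.
Quantifying the nonlocality of Greenberger--Horne--Zeilinger quantum correlations by a bounded communication simulation protocol.
\emph{Physical Review Letters}, 107:020401, 2011.

\bibitem[BGL22]{BGL22}
Sergey Bravyi, David Gosset, and Yinchen Liu.
How to simulate quantum measurement without computing marginals.
\emph{Physical Review Letters}, 128:220503, 2022.

\bibitem[BK12]{BK12}
Gilles Brassard and Marc Kaplan.
Simulating equatorial measurements on GHZ states with finite expected communication cost.
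In \emph{TQC}, 2012. arXiv:1112.3382.

\bibitem[CSB26]{CSB26}
Riccardo Castellano, Pavel Sekatski, and Nicolas Brunner.
The cost of classically simulating quantum communication is as high as it could be.
arXiv:2610.19060, 2026.

\bibitem[GSV26]{GSV26}
Carlos de Gois, Thyago S. R. Santos, and Carlos Vieira.
Quantum communication and Bell nonlocality require infinite classical communication to simulate.
arXiv:2609.04182, 2026.

\bibitem[KO94]{KO94}
Michael S. Keane and George L. O'Brien.
A Bernoulli factory.
\emph{ACM Transactions on Modeling and Computer Simulation}, 4(2):213--219, 1994.

\bibitem[MBCC01]{MBCC01}
Serge Massar, Dave Bacon, Nicolas J. Cerf, and Richard Cleve.
Classical simulation of quantum entanglement without local hidden variables.
\emph{Physical Review A}, 63:052305, 2001.

\bibitem[RT09]{RT09}
Oded Regev and Ben Toner.
Simulating quantum correlations with finite communication.
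\emph{SIAM Journal on Computing}, 39(4):1562--1580, 2009.

\bibitem[RTQ23]{RTQ23}
Martin J. Renner, Armin Tavakoli, and Marco T\'ulio Quintino.
Classical cost of transmitting a qubit.
\emph{Physical Review Letters}, 130:120801, 2023.

\bibitem[RZ21]{RZ21}
Aviad Rubinstein and Junyao Zhao.
The randomized communication complexity of randomized auctions.
arXiv:2104.11275, 2021.

\bibitem[TB03]{TB03}
Benjamin F. Toner and Dave Bacon.
Communication cost of simulating Bell correlations.
\emph{Physical Review Letters}, 91:187904, 2003.

\bibitem[Vio15]{Vio15}
Emanuele Viola.
The communication complexity of addition.
\emph{Combinatorica}, 35(6):703--747, 2015.

\end{thebibliography}

\end{document}
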